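\documentclass[aps,prd,amsfonts,amssymb,amsmath,showpacs,onecolumn]{revtex4}

\begin{document}

\title{The unstable modes of four-dimensional de Sitter black holes with a conformally coupled scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove analytically that every neutral or charged de Sitter black hole of Mart\'{\i}nez, Troncoso and Zanelli has a spherical mode whose growth rate exceeds the surface gravity. There is exactly one growing spherical mode in each of the (one or two) regions of the exterior in which the effective Newton constant has a fixed sign. The coupled gravitational, electromagnetic and scalar perturbations have no smooth growing mode in any multipole $\ell\ge1$. If the black hole is neutral, or has only one such region and a finite effective Newton constant on the horizon, there is a unique smooth growing mode, and we show that it produces a nonlinear instability. For almost all other charged black holes, every growing spherical mode is discontinuous where the two regions meet.
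\end{abstract}

\pacs{04.20.Jb, 04.40.Nr, 04.70.Bw}

\maketitle

\section{Introduction}

A conformally coupled scalar field provides one of the oldest ways around the no-hair theorems. In asymptotically flat space it gives the BBMB black hole \cite{bbmb}, which Bronnikov and Kireyev argued to be unstable, with unbounded growth rates \cite{bk}. McFadden and Turok \cite{mt} pointed out that a boundary condition is needed on the sphere where the effective Newton constant diverges. With a bounded scalar perturbation they found numerically a single growing mode, of rate $0.219/M$, which they rejected on physical grounds. With a negative cosmological constant, some hairy black holes are stable under spherical perturbations \cite{ew}.

For a positive cosmological constant, exact neutral and charged black holes were found by Mart\'{\i}nez, Troncoso and Zanelli (MTZ) \cite{mtz}. Their spherical perturbations were studied by Harper, Thomas, Winstanley and Young \cite{htwy}. Over most of the parameter space the perturbation potential has a double pole, from which they inferred infinitely many unstable modes. Over the remainder their evidence for instability was numerical. Dotti, Gleiser and Mart\'{\i}nez \cite{dgm} sought to explain the arbitrarily fast growth through the structure of the space of static solutions, and remarked on the difficulty of the non-spherical equations. Master equations for general Einstein-Maxwell-scalar backgrounds are now available \cite{jrr}, and minimally coupled neutral hair is stable under axial perturbations \cite{abs,jrr}. For the BBMB solution the no-ghost conditions fail in $r<2M$ \cite{kms,ggg}. We know of no earlier analytic proof of instability for the whole MTZ family, nor of a treatment of its polar or nonlinear perturbations.

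Here we supply these, and we correct the number of unstable modes. Section \ref{sec:mtz} describes the solution and states the results. Spherical, non-spherical and nonlinear perturbations are treated in sections \ref{sec:sph}, \ref{sec:nonsph} and \ref{sec:nl}, and section \ref{sec:conc} contains our conclusions. Two inequalities are proved in the appendices. We use signature $(-+++)$ and set $8\pi G$ and the speed of light to one.

\section{The MTZ solution}
\label{sec:mtz}

The action is
\begin{equation}
\frac12\int d^4x\sqrt{-g}\left[R-2\Lambda-(\partial\phi)^2-\frac16R\phi^2-2\alpha\phi^4-\frac1{8\pi}F^{\mu\nu}F_{\mu\nu}\right],
\end{equation}
with $36\alpha\le-\Lambda<0$. Put $l^2=3/\Lambda$, $k=\sqrt{-\Lambda/36\alpha}$ and $q^2=1-k^2$. For $0<M<l/4$ the MTZ black hole is
\begin{equation}
ds^2=-Ndt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=\Big(1-\frac Mr\Big)^2-\frac{r^2}{l^2},\qquad \phi=\frac{\sqrt6\,kM}{r-M},
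\end{equation}
with $F_{tr}=\sqrt{8\pi}\,qM/r^2$. The neutral case is $k=1$, and there the Maxwell field is omitted.

We set $M=1$ and define
\begin{equation}
h=1/l,\quad u=1/r,\quad v=1-u,\quad p=uv,\quad P=p^2-h^2,\quad c=P'/2=pp',
\end{equation}
where a prime denotes $d/du$. With $dx=du/P$, and $x=0$ at $u=1/2$, the metric is $u^{-2}[P(-dt^2+dx^2)+d\Omega^2]$. The cosmological horizon ($x\to-\infty$) and the event horizon ($x\to+\infty$) are the roots $u_c<1/2<u_+$ of $p=h$. Both have surface gravity $\kappa=h\sqrt{1-4h}$.

We shall use the functions
\begin{equation}
A=v^2-k^2u^2,\quad B=v+k^2u,\quad D=v^3+k^2u^3,\quad a=\frac DA,\quad \Sigma=\frac A{p^2},\quad E=\frac{q^2}{\Sigma},
\end{equation}
which satisfy
\begin{gather}
p'^2=1-4p,\qquad D'=-3A,\qquad A'=-2B,\qquad pB=D-p'A,\qquad p'a=1-3p-E,\nonumber\\
\Sigma'=-\frac{2a}{p}\Sigma,\qquad a'=\frac{2a(a-p')}{p}-3=\frac{2k^2p}{A^2}-1.\label{eq:ids}
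\end{gather}
Since $1-\phi^2/6=A/v^2$, the effective Newton constant diverges at $u_0=1/(1+k)$, which we call the \emph{critical sphere}. It lies strictly between the horizons when
\[
h<h_0\equiv k/(1+k)^2 .
\]
This is the set $\Re$ of Ref.~\cite{htwy}, and it includes all the neutral black holes. The parts of the exterior with $A>0$ and $A<0$ are the \emph{outer} and \emph{inner} regions. For $h\ge h_0$ the outer region is the whole exterior.

A \emph{growing mode} is a solution of the linearized field equations, not pure gauge, proportional to $e^{st}$ with $\mathrm{Re}\,s>0$. It is \emph{smooth} on a region if $\delta g_{\mu\nu}$, $\delta\phi$ and $\delta F_{\mu\nu}$ are smooth there, up to and including the future horizons or critical sphere which bound it. We prove the following.
\begin{enumerate}
\item For every MTZ black hole, each region carries exactly one normalizable spherical growing mode which is bounded at the critical sphere. The rates are real and, with $M$ restored, obey
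\begin{equation}
\frac1l\sqrt{1-\frac{4M}l}<s_{\rm out}\le\frac1{4M}\sqrt{1-\frac{16M^2}{l^2}},\qquad
\frac1l\sqrt{1-\frac{4M}l}<s_{\rm in}\le\frac9{32M}.\label{eq:bounds}
\end{equation}
\item No growing mode with $\ell\ge1$ is smooth on the outer region, or on the whole exterior.
\item If $k=1$ or $h>h_0$, exactly one growing mode is smooth on the whole exterior. If $k<1$ and $h<h_0$ there is none, except possibly on a set of parameters of measure zero.
\item If $k=1$ or $h>h_0$, the black hole is nonlinearly unstable, in the sense specified in section \ref{sec:nl}.
\end{enumerate}

\section{Instability of the MTZ solution: Spherical perturbations}
\label{sec:sph}

\subsection{The perturbation equation}

Write a spherically symmetric configuration as $g=U^{-2}(\gamma+d\Omega^2)$, $\phi=\sqrt6\,kU/V$, with $\gamma$ a two-dimensional metric. The scalar part of the action is $-k^2$ times the Einstein-Hilbert action, with the same $\Lambda$, of $V^{-2}(\gamma+d\Omega^2)$ (compare \cite{mt}). With derivatives taken using $\gamma$, define
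\[
{\cal R}(U)=\Box U+\rho U-\frac{2(|\nabla U|^2+h^2)}{U},\qquad
{\cal G}(U)=\frac{1-\rho}{U^2}-\frac{|\nabla U|^2+h^2}{U^4},
\]
and let $C_{ab}$ be the trace-free part of $U^{-3}\nabla_a\nabla_bU-k^2V^{-3}\nabla_a\nabla_bV$. The field equations are $C_{ab}=0$ together with
\begin{equation}
6\rho=R_\gamma+2,\qquad{\cal R}(U)={\cal R}(V)=0,\qquad{\cal G}(U)-k^2{\cal G}(V)=q^2.\label{eq:field}
\end{equation}
The MTZ solution has $U=u$, $V=v$ and $\rho=2p$. For arbitrary $U,V,\gamma,\rho$, and with $\Sigma=U^{-2}-k^2V^{-2}$, commuting derivatives gives
\begin{equation}
2\nabla^aC_{ab}=\partial_b\big[{\cal G}(U)-k^2{\cal G}(V)\big]-\tfrac12(R_\gamma+2-6\rho)\partial_b\Sigma
+\frac{\partial_b[U^3{\cal R}(U)]}{U^6}-k^2\frac{\partial_b[V^3{\cal R}(V)]}{V^6}.\label{eq:bianchi}
\end{equation}

As $u+v$ is constant, $w=\delta U+\delta V$ is gauge invariant. For $s\ne0$ we may choose $\delta U=0$, and then remove the trace of $\delta\gamma$ by a displacement along $\partial_t$. In the basis $\partial_\pm=\partial_t\pm\partial_x$, the equation $\delta C_{ab}=0$ is then
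\begin{equation}
\delta\gamma_{\pm\pm}=\mp\frac{2k^2u^3}{sD}\nabla_\pm\nabla_\pm w.\label{eq:recon}
\end{equation}
Hence $\eta\equiv\delta|\nabla U|^2=2k^2u^3(Pw'-cw)/D$. The last equation in (\ref{eq:field}), and ${\cal R}(U)+{\cal R}(V)=0$, linearize to
\[
\Sigma\,\delta\rho=-\frac\eta{u^4}+\frac{k^2(\eta-2Pw')}{v^4}+\frac{2k^2p'w}{v^3},\qquad
\Box w=-\delta\rho+\frac{2\eta}u+\frac{2(\eta-2Pw')}v-2uw .
\]
Eliminating $\delta\rho$, we obtain
\begin{equation}
{\cal L}w\equiv(WPw')'+Zw=\frac{s^2W}{P}w,\qquad W=\frac A{D^2},\qquad Z=W\Big(8p-4E-\frac{6c}a\Big).\label{eq:master}
\end{equation}
Conversely, a solution of (\ref{eq:master}) defines $\delta\gamma$ and $\delta\rho$ with $\delta{\cal R}(U)+\delta{\cal R}(V)=0$. The $t$ component of (\ref{eq:bianchi}) gives $v^3\delta{\cal R}(U)=k^2u^3\delta{\cal R}(V)$, so both vanish. The $x$ component then gives $6\delta\rho=\delta R_\gamma$, and all the linearized equations hold. The right-hand side of (\ref{eq:recon}) is a smooth multiple of the dual of the trace-free Hessian of $w$. The perturbation is therefore smooth wherever $w$ is.

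Equation (\ref{eq:master}) is invariant under $u\leftrightarrow v$, $k\to1/k$, which extends the conformal inversion of Ref.~\cite{brann}. The inner region for $k$ is thus equivalent to the outer region for $1/k$. It suffices to study the interval $I=(u_c,u_1)$, where $u_1=\min(u_+,u_0)$, for all $k>0$. On $I$ we have $W>0$ and $a>v$.

\subsection{The growing modes}

The function $\Psi=|W|^{1/2}w$ obeys a Schr\"odinger equation in $x$ with energy $-s^2$. Up to a constant it is the variable of Ref.~\cite{htwy}, and normalizable means $\Psi\in L^2(dx)$. The potential tends to zero at the horizons, except that it tends to $5\kappa^2$ at $u_+$ if $u_0=u_+$. At a critical sphere $x=x_0$ between the horizons it is $-\frac14(x-x_0)^{-2}+O(|x-x_0|^{-1})$. This is the singularity of a two-dimensional radial Coulomb problem, whose spectrum is bounded below.

Both Frobenius exponents of $w$ at $u_0$ are zero. Following Ref.~\cite{mt}, we discard the logarithmic solution, which selects the Friedrichs extension. The essential spectrum is $[0,\infty)$, and growing modes correspond to negative eigenvalues.

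Using $W'/W=6/a-2(a-p')/p$ and (\ref{eq:ids}), we find
\[
\sqrt P\,{\cal L}\sqrt P=W{\cal U},\qquad{\cal U}=c^2+P(1-2E).
\]
With $w=\sqrt P f$, the bottom of the spectrum is therefore $-s^2$, where
\begin{equation}
s^2=\sup_f\frac{\int_IW({\cal U}f^2-P^2f'^2)\,du}{\int_IWf^2\,du}.\label{eq:ray}
\end{equation}
The instability follows from the identity
\begin{equation}
W({\cal U}-\kappa^2)=\frac23\left[\frac{(p-h)^2(p+2h)}{D}\right]',\label{eq:key}
\end{equation}
both sides of which equal $W[2P(1-E)-4p^3+4h^3]$. The bracket in (\ref{eq:key}) vanishes at $u_c$ and is non-negative at $u_1$, so $f=1$ gives $s^2\ge\kappa^2$. Equality would make $f=1$ a maximizer and force ${\cal U}\equiv\kappa^2$, contradicting (\ref{eq:key}). Hence there is a growing mode with $s>\kappa$. Appendix \ref{app:one} shows that there is no other.

For $k\le1$ we have $E\ge0$, so ${\cal U}\le p^2(2-4p)-h^2\le\frac1{16}-h^2$, which bounds $s_{\rm out}$. For $k\ge1$, multiply (\ref{eq:master}) by $P$ and integrate by parts to get $\int_I w({\cal L}P-s^2W)\,du=0$. The ground state $w$ is positive, and $p'>0$ on $I$. Moreover
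\[
\frac{{\cal L}P}{W}=2Pp'\Big(p'+\frac{3p}a\Big)+4c^2\le\frac3{16}\,p'(1+p')(1-p'^2)^2\le\Big(\frac9{32}\Big)^2 .
\]
This completes the proof of result 1.

When $h<h_0$, the Schr\"odinger operator on the line with $x_0$ removed has deficiency indices $(2,2)$. Its Friedrichs extension is the largest one and has two negative eigenvalues. Every self-adjoint condition at the critical sphere therefore gives at least two and at most four growing modes. The instability does not depend on this condition, but no choice gives the infinite number of modes stated in Ref.~\cite{htwy}.

\subsection{Smoothness}

At a horizon which is not the critical sphere, the decaying solution is $e^{-s|x|}$ times an analytic function of $u$, so $e^{st}w$ is smooth on the future horizon. For $h>h_0$ the unique mode is therefore smooth.

For $h<h_0$, a nonzero solution which is continuous at $u_0$ is analytic and does not vanish there. It restricts to a nonzero solution on both sides, so a smooth mode exists, and is unique, precisely when $s_{\rm in}=s_{\rm out}$. For $k=1$ this holds by symmetry.

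For $k<1$, the rates are simple zeros of Wronskians of Frobenius solutions. They are thus real-analytic on the connected set $0<k<1$, $0<h<h_0$. Fix $h>1/5$ and let $\epsilon=u_+-u_0\to0^+$. At $u_0$ we have $p-h\simeq|p'|\epsilon$ and $D=pB$, while $\int|W|\,du\simeq B\epsilon^2/D^2$ over the inner region. Taking $f=1$ and using (\ref{eq:key}) gives
\[
\liminf s_{\rm in}^2\ge3\kappa^2>\tfrac1{16}-h^2\ge s_{\rm out}^2 .
\]
So $s_{\rm in}-s_{\rm out}$ is not identically zero, and it vanishes at most on a set of measure zero. Together with result 2, this proves result 3.

\section{Mode stability of the MTZ solution: Non-spherical perturbations}
\label{sec:nonsph}

In the outer region, $\tilde g=(1-\phi^2/6)g$ and $\Phi=\sqrt6\tanh^{-1}(\phi/\sqrt6)$ solve the minimally coupled equations with a potential ${\sf V}(\Phi)$ \cite{maeda}. The background is $\tilde g=\Sigma[P(-dt^2+dx^2)+d\Omega^2]$. Define
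\[
b=\frac{\Sigma_x}{2\Sigma}=-\frac{Pa}p,\quad\Gamma=\Phi'^2=\frac{6k^2}{A^2},\quad L=\ell(\ell+1),\quad\mu=L-2,\quad
\Delta=L+\frac{2bc}P=\mu+6p+2E .
\]
Here $k\le1$, so $E\ge0$ and $\Delta>0$. The background satisfies
\begin{equation}
b_x=b^2+2bc-\tfrac12\Phi_x^2,\quad c_x+2bc=P(2E-1),\quad\Phi_{xx}+2b\Phi_x=P\Sigma{\sf V}_\Phi,\quad c^2\Gamma=6[(E+p)^2-E].\label{eq:bg}
\end{equation}
We use the Regge-Wheeler gauge \cite{rw}. It is the same for $g$ and $\tilde g$, and it is reached by a local covariant transformation, so it preserves smoothness. For a smooth mode, scalars and components along $\partial_t,\partial_x$ are $O(e^{-{\rm Re}\,s|x|})$ at the horizons, as are their $x$ derivatives.

\subsection{Axial perturbations}

Let $\Sigma\beta_a$ and $\psi$ be the coefficients of the axial vector harmonic in $\delta\tilde g$ and in the (rescaled) gauge potential. Put $PG=\partial_x\beta_t-s\beta_x$ and $\Xi=\Sigma G+4q\psi$. The linearized equations are
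\[
\mu\Sigma\beta_t=\Xi_x,\qquad\mu\Sigma\beta_x=s\Xi,\qquad\psi_{xx}=(s^2+PL)\psi-qPG .
\]
They imply
\[
\partial_x(\bar\Xi\beta_t+4\bar\psi\psi_x)=s^2\Big(\frac{|\Xi|^2}{\mu\Sigma}+4|\psi|^2\Big)+\mu\Sigma|\beta_t|^2+P\Sigma|G|^2+4|\psi_x|^2+4PL|\psi|^2 .
\]
For $\ell=1$ we have $\Xi=0$, and the term $|\Xi|^2/\mu\Sigma$ is omitted. At the critical sphere $\beta_a$ is smooth, so $\Xi$ and $q\psi$ are $O(\Sigma)$. The left-hand side therefore integrates to zero. Since $s^2\notin(-\infty,0]$, we get $\Xi=\psi=G=0$, and the perturbation is pure gauge.

\subsection{Polar perturbations}

Suppressing the spherical harmonic, write
\[
\delta\tilde g=\Sigma\left[PH(dt^2+dx^2)+2sPJ\,dt\,dx+Kd\Omega^2\right],
\]
and let $L\varepsilon$ be the fractional change in the electric flux per unit solid angle. For $\ell\ge2$ the equality $\delta\tilde g_{tt}=\delta\tilde g_{xx}$ is an Einstein equation. For $\ell=1$ we impose it by a residual gauge transformation, which requires solving an ordinary differential equation on the open interval. The $(t\theta)$, $(tx)$, $(x\theta)$ and $(xx)$ Einstein equations, the Maxwell equation and the scalar equation are
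\begin{subequations}\label{eq:pol}
\begin{gather}
J_x+2(b+c)J=H+K-4E\varepsilon,\label{eq:p1}\\
K_x-cK-bH+\Phi_x\delta\Phi=\tfrac12LPJ,\label{eq:p2}\\
H_x+2(b+c)H-s^2J=K_x+2\Phi_x\delta\Phi-4E\varepsilon_x,\label{eq:p3}\\
2(b+c)K_x+(PL+\Phi_x^2-2b^2)H-P\mu K-2s^2(K-bJ)\nonumber\\
{}+8bE\varepsilon_x+4EP(L\varepsilon-K)=2\Phi_x^2(\delta\Phi/\Phi_x)_x,\label{eq:p4}\\
\varepsilon_{xx}-s^2\varepsilon=P(L\varepsilon-K),\label{eq:p5}\\
\delta\Phi_{xx}+2b\,\delta\Phi_x-(s^2+PL+P\Sigma{\sf V}_{\Phi\Phi}+2\Phi_x^2)\delta\Phi+4E\Phi_x\varepsilon_x=(\Phi_{xx}-2c\Phi_x)H.\label{eq:p6}
\end{gather}
\end{subequations}
We have used (\ref{eq:p3}) to remove $H_x$ from (\ref{eq:p4}) and (\ref{eq:p6}). In the neutral case $E=0$ and (\ref{eq:p5}) is absent.

Such systems reduce to three coupled master equations \cite{jrr}. We use a first-order form in which the energy is simple. Define $\zeta,\pi_1,z,X,n$ by
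\begin{gather*}
K=L\zeta+\frac{2b\pi_1}P,\qquad PJ=2(\pi_1-c\zeta),\qquad\varepsilon=\zeta+z,\qquad\delta\Phi=\Phi'(X+\pi_1),\\
PH=Pn+2\pi_{1,x}+2(b-c)\pi_1,
\end{gather*}
so that $\Delta\zeta=K-bJ$ and $\Delta\pi_1=cK+\frac12LPJ$. Define also
\[
j=\zeta_x-\pi_1,\qquad\pi_2=z_x+j,\qquad\pi_3=X_x+bX-\tfrac12Pn,\qquad\Pi=4E\pi_2-\mu\pi_1,
\]
and $P\sigma=s^2\zeta-\pi_{1,x}-2b\pi_1$. By (\ref{eq:bg}), equations (\ref{eq:p1}) and (\ref{eq:p2}) become algebraic:
\begin{equation}
n=4Ez-\mu\zeta-\frac{2cj}P,\qquad Lj=bn-P\Gamma X,\qquad\text{whence}\quad\Delta n=L(4Ez-\mu\zeta)+2c\Gamma X.\label{eq:alg}
\end{equation}
Equations (\ref{eq:p4}) and (\ref{eq:p5}) become
\begin{equation}
P\Delta(\sigma-n)=b\Pi-P\Gamma\pi_3,\qquad\pi_{2,x}=(s^2+PL)z+P\sigma.\label{eq:sig}
\end{equation}
With $\tau=P(\frac12n-\sigma)$, equations (\ref{eq:p3}) and (\ref{eq:p6}) become
\begin{gather*}
2\tau_x+2s^2j=\Phi_x^2X-bPn-2cP\sigma-P\Pi,\\
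(\pi_3+bX+\tau)_x+s^2(j-X)+(\ln\Gamma)_x(\pi_3-cX)=P(\mu+4E)X-P\Pi,
\end{gather*}
where ${\sf V}_{\Phi\Phi}$ has been eliminated by differentiating (\ref{eq:bg}). Removing $\tau_x$ and using $(\ln\Gamma)'=4(a-p')/p$ gives
\begin{equation}
\frac{(\Sigma\Gamma\pi_3)_x}{\Sigma\Gamma}=(s^2+P\Theta)X+b\pi_3+cP\sigma-\tfrac12P\Pi,\qquad\Theta=L-2p-2E.
\end{equation}

Now differentiate ${\cal F}=\Sigma\,(\frac12L\mu\bar\zeta\pi_1+2EL\bar z\pi_2+\Gamma\bar X\pi_3)$, recalling that $\Sigma E$ is constant. By (\ref{eq:alg}), the cross terms add up to $\frac12\Sigma\bar n(P\Delta\sigma-b\Pi+P\Gamma\pi_3)$. By (\ref{eq:sig}), this is $\frac12\Sigma P\Delta|n|^2$. Thus
\begin{equation}
{\cal F}_x=\Sigma(s^2{\cal T}+{\cal V}),\label{eq:energy}
\end{equation}
where
\begin{align*}
{\cal T}&=\tfrac12L\mu|\zeta|^2+2EL|z|^2+\Gamma|X|^2,\\
{\cal V}&=\tfrac12L\mu|\pi_1|^2+2EL|\pi_2|^2+\Gamma|\pi_3|^2+P{\cal W},\\
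{\cal W}&=2EL^2|z|^2+\Theta\Gamma|X|^2+\tfrac12\Delta|n|^2 .
\end{align*}

\emph{Boundary terms.} For $\ell\ge2$, the equality $\delta\tilde g_{tt}=\delta\tilde g_{xx}$ forces $\delta\phi=O(A)$ at the critical sphere. For $\ell=1$ a smooth residual gauge transformation achieves the same. Residual transformations shift only $\zeta$ and $\pi_1$, which drop out of (\ref{eq:energy}) when $\mu=0$. They also preserve (\ref{eq:p1}) and (\ref{eq:p2}), with $H$ read from $\delta\tilde g_{xx}$. In all cases we may therefore evaluate ${\cal F}$ with $PH,PJ,K,\varepsilon,\delta\Phi$ smooth.

Suppose the critical sphere lies at a finite $x_0$, and put $y=x-x_0$. If $q\ne0$, then $b$ and $\Delta$ have simple poles. If $q=0$, then $c=O(y)$, and (\ref{eq:p1}) gives $J=O(y)$. Either way $\zeta$, $j$ and $n$ are smooth, and $\pi_1,X=O(y)$. The first equation in (\ref{eq:alg}) gives $qz=O(y)$. Since $b\simeq1/(2y)$ and $P^2\Gamma\simeq3/(2y^2)$, the second gives $Pn=3X_x$ at $y=0$, so that $\pi_3=O(y)$. Hence ${\cal F}\to0$ there.

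At a horizon, ${\cal F}$ and the terms of (\ref{eq:energy}) decay exponentially. This remains true when $u_0=u_+$, since then $\Delta\sim1/P$, and $\pi_1,X,\pi_3$ carry an extra factor of $P$. We conclude that
\begin{equation}
s^2\int\Sigma{\cal T}\,dx+\int\Sigma{\cal V}\,dx=0.\label{eq:int}
\end{equation}

\emph{Positivity.} In the neutral case $\Theta>0$, so ${\cal V}\ge0$. In the charged case $\Theta\to-\infty$ at the critical sphere, and we need the constraint (\ref{eq:alg}).

For $\ell=1$ it reads $2c\Gamma X=\Delta n-8Ez$. The Cauchy-Schwarz inequality and (\ref{eq:bg}) give
\[
{\cal W}\ge\Big[\Theta+\frac{c^2\Gamma}{3(E+p)}\Big]\Gamma|X|^2=\frac{2p}{E+p}\Gamma|X|^2\ge0 .
\]

For $\ell\ge2$ it reads $L\mu\varepsilon=L(\mu+4E)z+2c\Gamma X-\Delta n$. The square of this linear form, computed with the inverse of ${\cal W}$, is
\[
\frac{(\mu+4E)^2}{2E}+\frac{4c^2\Gamma}\Theta+2\Delta=\frac{\cal D}{2E\Theta},\qquad
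{\cal D}=\mu^2(L-2p)+2E(5\mu^2+12\mu+24p)>0 .
\]
It follows that ${\cal W}\ge2E\Theta|L\mu\varepsilon|^2/{\cal D}$. For $\Theta>0$ this is the Cauchy-Schwarz inequality. For $\Theta<0$ it is the reversed inequality for a timelike covector of a Lorentzian form, and for $\Theta=0$ it is trivial. Applying the Cauchy-Schwarz inequality to $\varepsilon_x=\pi_1+\pi_2$ as well, we obtain
\begin{equation}
\int\Sigma{\cal V}\,dx\ge2q^2L\mu\int_I\left[\frac{P|\varepsilon'|^2}{\mu+4E}+\frac{L\mu\Theta}{\cal D}|\varepsilon|^2\right]du.\label{eq:hardy}
\end{equation}
Appendix \ref{app:hardy} shows that the right-hand side is non-negative.

Since $s^2\notin(-\infty,0]$, equation (\ref{eq:int}) now gives ${\cal T}=0$. Then $n=j=\sigma=0$ by (\ref{eq:alg}) and (\ref{eq:sig}). For $\ell\ge2$ the perturbation vanishes, and for $\ell=1$ it is the residual gauge transformation with parameter $\zeta$.

Finally, suppose that a mode is smooth on the whole exterior. Its gauge-invariant variables vanish in the outer region, and so vanish to infinite order at $u_0$. That point is a regular singular point of both the axial and the polar systems, as one sees by taking $\Xi_x/\Sigma$ and $y\,\delta\Phi_x$ as unknowns. The mode is therefore trivial in the inner region too. This proves result 2.

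\section{Instability of the MTZ solution: Nonlinear perturbations}
\label{sec:nl}

Let $k=1$ or $h>h_0$, and let $w$ be the smooth growing mode, with rate $s$. We extend it to an exact solution by Lyapunov's method of series in powers of $e^{st}$.

Take $\gamma=Pe^{2\omega}(-dt^2+dx^2)$, and put
\[
S=U^{-1}+kV^{-1},\qquad{\cal N}=h^2(U^{-4}-k^2V^{-4}),\qquad{\cal K}=2h^2(U^{-3}+kV^{-3})/S .
\]
Equations (\ref{eq:field}) are equivalent to
\begin{gather*}
\Box\Sigma=2\Sigma-6{\cal N}-2q^2,\qquad\nabla^a(\Sigma\nabla_a\ln S)=(1-{\cal K})\Sigma-{\cal N}-q^2,\\
\Box(\omega+3\ln S)+3|\nabla\ln S|^2=1-3{\cal K}-c'e^{-2\omega}.
\end{gather*}
We divide the first two by $\Sigma$. The right-hand sides remain regular: for $h>h_0$ the function $\Sigma$ is bounded away from zero, and for $k=1$ it divides ${\cal N}$. Let $Y$ be the vector of deviations of $\ln|\Sigma|$, $\ln S$ and $\omega+3\ln S$ from their MTZ values. For $k=1$ we take $Y$ even in $x$. Then
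\begin{equation}
Y_{xx}-Y_{tt}+{\sf B}(x)Y_x+{\sf M}(x)Y={\sf Q}(x,Y,Y_t,Y_x).\label{eq:nl}
\end{equation}
Here ${\sf M}=O(P)$, and ${\sf Q}$ is analytic and at least quadratic in its last three arguments, uniformly in $x$. The matrix ${\sf B}$ is $2b\,{\rm diag}(2,1,0)+O(P)$. It is smooth and tends to zero at infinity, after subtracting ${\rm diag}(2,1,0)/x$ when $k=1$. We write
\[
T_\lambda=\partial_x^2-\lambda^2+{\sf B}\partial_x+{\sf M},\qquad\|f\|=\sup_x\cosh(sx)|f(x)| .
\]

\emph{The first term.} To bring the mode (\ref{eq:recon}) into this gauge, solve $2P\partial_\pm(\xi_\pm/P)=\delta\gamma_{\pm\pm}$ by integrating from $x=\mp\infty$. The integrals converge because $P\sim e^{-2\kappa|x|}$ and $s>\kappa$. Smoothness gives $\delta\gamma_{\pm\pm}=O(P^2e^{-s|x|})$ at the opposite end, so $\xi_\pm$, $\delta U$ and $\delta V$ are $O(e^{-s|x|})$. Also $\delta\omega=O(e^{(2\kappa-s)|x|})=o(e^{s|x|})$, and the linearized third component of (\ref{eq:nl}) improves this to $O(e^{-s|x|})$. For $k=1$ we average the result with its image under $(U,V,x)\to(V,U,-x)$, which leaves $w$ unchanged. We obtain $\hat Y$ with $T_s\hat Y=0$ and $\|\hat Y\|+\|\hat Y_x\|<\infty$.

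\emph{The higher terms.} We claim that $T_{ns}$ is invertible for all integers $n\ge2$, with
\begin{equation}
n^2\|Y\|+n\|Y_x\|\le C\|T_{ns}Y\|\label{eq:res}
\end{equation}
and $C$ independent of $n$. The leading part of each component of $T_\lambda$ is the Laplacian on the line, or on radial functions in two or three dimensions, minus $\lambda^2$. For $\lambda\ge2s$, its Green function and the gradient of that function have $L^1$ norms $O(\lambda^{-2})$ and $O(\lambda^{-1})$ with weight $e^{s|x|}$. A Neumann series then proves the claim for large $n$. The remaining terms of $T_\lambda$ are relatively compact, so for the other $n$ it suffices to prove injectivity.

Suppose $T_\lambda Y=0$ with $\lambda=ns$. By (\ref{eq:bianchi}), $\delta C_{\pm\pm}$ are constant multiples of $e^{\lambda(t\pm x)}$. They are bounded in $x$, so they vanish. The quantity $\delta U+\delta V$ then solves (\ref{eq:master}) with rate $\lambda\neq s$, and is zero by result 1. By (\ref{eq:recon}), $Y$ is generated by a vector field, which must have the form $\sum_\pm C_\pm e^{\lambda(t\pm x)}\partial_\pm$ in this gauge. Then $\delta\omega=\sum_\pm C_\pm(\lambda\pm c)e^{\lambda(t\pm x)}$. As $\lambda>\kappa$, this is bounded in $x$ only if $C_\pm=0$, which proves the claim.

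\emph{The exact solution.} Consider series $Y=\sum_{n\ge1}e^{nst}Y_n(x)$ with $Y_1=\epsilon\hat Y$, normed by $\sum_n(n\|Y_n\|+\|Y_{n,x}\|)$. Equation (\ref{eq:nl}) reads $Y_n=T_{ns}^{-1}{\sf Q}_n$ for $n\ge2$. The norm $\sum_n\|f_n\|$ is submultiplicative, so by (\ref{eq:res}) this is a contraction for small $\epsilon$. Its fixed point converges for $t\le0$, and is smooth for $t<0$ by Cauchy estimates in $e^{st}$ and elliptic regularity in $x$. By (\ref{eq:bianchi}), $C_{\pm\pm}$ depend only on $t\pm x$. They tend to zero uniformly as $t\to-\infty$, so they vanish, and all the field equations hold.

The scalar $U+V$ is built from the area radius and $\phi$, and is constant on every MTZ solution. On the new solution,
\[
U+V=1+\epsilon e^{st}w(x)+O(\epsilon^2e^{2st}).
\]
Fix a small $\epsilon\ne0$. The data $(Y,Y_t,Y_x)$ at $t=-T$ have size $O(e^{-sT})$ in the norm $\|\cdot\|$, yet at $t=0$ the scalar $U+V$ varies across the exterior by a fixed amount. Arbitrarily small perturbations therefore move a finite distance away from the whole MTZ family, in a time logarithmic in their size. This proves result 4.

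\section{Conclusions}
\label{sec:conc}

A single identity, (\ref{eq:key}), proves the linear instability of all MTZ black holes, including those for which only numerical evidence existed. The growth rate exceeds the surface gravity and is bounded above, and the higher multipoles contribute no smooth growing modes. The results are summarized below.
\begin{center}
\begin{tabular}{lccc}
\hline
 & Spherical growing modes & Smooth growing modes, all $\ell$ & Nonlinear instability\\
\hline
Neutral & 2 (equal rates) & 1 & proved\\
Charged, $h>h_0$ & 1 & 1 & proved\\
Charged, $h=h_0$ & 1 & at most 1 & open\\
Charged, $h<h_0$ & 2 & 0 for almost all $(k,h)$ & open\\
\hline
\end{tabular}
\end{center}
The last row does not imply stability. There the two regions generically grow at different rates, so the growing perturbations are discontinuous at the critical sphere. We have not studied non-spherical perturbations confined to the inner region of a charged black hole, nor the end point of the instability.

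\appendix

\section{Uniqueness of the spherical growing mode}
\label{app:one}

Write $Z=Wp\chi/a$, where $\chi=4a+2p'a'$. From (\ref{eq:ids}), $\chi'=2p'a''$ and $a''=(a'+1)(4a-3p')/p>0$, while $\chi=2$ at $u=0$. So $\chi$ increases for $u<1/2$ and decreases afterwards. Hence $Z>0$ on an initial subinterval $I_+$ of $I$, and $Z\le0$ on the rest.

We first show that $f=\Sigma+4|q^2|$ satisfies
\begin{equation}
{\cal M}f\equiv\left[\frac{(WPf)'}Z\right]'+f\le0\quad\text{on }I_+.\label{eq:super}
\end{equation}
Recall that $q^2<0$ when $k>1$. At fixed $u$, the parameter $h$ enters ${\cal M}f$ only through the undifferentiated $P$, and it does so affinely. It is therefore enough to check the values $P=p^2$ and $P=0$.

At $P=p^2$, equations (\ref{eq:ids}) give
\[
\frac{(Wp^2)'}Z=\frac{2(a^2-pa')}\chi,\qquad\frac{[Wp^2(\Sigma-4q^2)]'}Z=\frac Dp-3B .
\]
Differentiating, we find ${\cal M}1=-4a^2(a'+1)/(p\chi^2)<0$ and ${\cal M}(\Sigma-4q^2)=0$. Since $f$ is $\Sigma-4q^2$ plus a non-negative constant, ${\cal M}f\le0$.

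At $P=0$, the relation $(2p'/a)'=-\chi/a^2$ gives
\[
{\cal M}f=\frac{2p'}{aWf}\left(\frac{f^2}{A\chi}\right)'.
\]
For $k\le1$, write $f^2/(A\chi)=(f^2/\Sigma)/(p^2\chi)$. The function $\Sigma$ decreases and equals $4q^2$ at $u=1/2$. So $f^2/\Sigma$ decreases for $u<1/2$ and increases afterwards, while $p^2\chi$ does the opposite. Hence ${\cal M}f\le0$.

For $k>1$ we have $p'>0$, the function $f$ decreases, and
\[
\tfrac12A\chi=[B(2-3p)-D]-2EB .
\]
The bracket has derivative $(k^2-1)(2-6p)>0$, and $-E$ and $B$ are positive and increasing. Again ${\cal M}f\le0$, which proves (\ref{eq:super}).

Let $I_0\subset I_+$ be a compact interval. By (\ref{eq:super}), $WPf$ is a positive supersolution of $-(y'/Z)'=y/(WP)$. Hence $\int y'^2/Z\ge\int y^2/(WP)$ for every $y$ vanishing at the ends of $I_0$. If $\int_{I_0}Zw=0$, we may take $y'=Zw$, and then
\[
\int_{I_0}Zw^2=-\int_{I_0}yw'\le\Big(\int_{I_0}Zw^2\Big)^{1/2}\Big(\int_{I_0}WPw'^2\Big)^{1/2}.
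\]
So $\int_{I_0}(WPw'^2-Zw^2)$ is non-negative on a subspace of codimension one.

Two independent growing modes would span a plane on which $\int_I(WPw'^2-Zw^2)$ is negative definite. It would remain so on replacing $I$ by $I_+$, and then by a sufficiently large $I_0$. This is a contradiction.

\section{Positivity of the polar energy}
\label{app:hardy}

We show that the right-hand side of (\ref{eq:hardy}) is non-negative for $k<1$ and $\mu\ge4$. We complete a square, as in the $S$-deformation method \cite{ki}. For any real, locally Lipschitz $\nu$,
\[
\frac{P|\varepsilon'|^2}{\mu+4E}\ge(\nu|\varepsilon|^2)'+{\cal H}|\varepsilon|^2,\qquad{\cal H}=-\nu'-\frac{(\mu+4E)\nu^2}P .
\]
Take $\nu=0$ for $u\le1/2$, where $E\le1/4$ and so $\Theta>0$. For $u>1/2$ take
\[
\nu=\frac{\vartheta|c|}{\mu+4E},\qquad\vartheta=\min\Big(1,\frac{PE}{c^2}\Big).
\]
This is continuous at $u=1/2$ and vanishes at $u_1$, where $P=0$ or $E=\infty$. Since $\varepsilon$ is bounded, the total derivative integrates to zero.

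For $u>1/2$ we have $|c|'=6p-1$ and $|c|E'=2E(E+3p-1)\ge0$. Where $\vartheta<1$, we also have $-|c|\vartheta'=2E-2\vartheta(E-3p)\ge2E(1-\vartheta)$. Using $\vartheta c^2\le PE$, we obtain
\[
{\cal H}\ge\vartheta{\cal H}_0+(1-\vartheta)\frac{2E}{\mu+4E}\ge{\cal H}_0,\qquad
{\cal H}_0=\frac{4E^2-(\mu+4)E+\mu(1-6p)}{(\mu+4E)^2},
\]
where the second step uses $1-6p\le E$. It remains to show that ${\cal H}_0+L\mu\Theta/{\cal D}>0$. We have
\[
\frac{\cal D}{L\mu}=\mu+10E+\frac{4E-2p\mu}L+\frac{48pE}{L\mu}.
\]
This is always at most $\mu+12E$. It is at least $\mu+10E$ when $\Theta<0$, because then $2E>\mu$. Since $p\le1/4$, it suffices to prove
\[
\frac{\mu+\frac32-2E}{\mu+mE}+\frac{4E^2-(\mu+4)E-\frac12\mu}{(\mu+4E)^2}>0\qquad\text{for }m=10,\ 12 .
\]
Over a common denominator, the two numerators are
\begin{gather*}
\mu^3+\mu^2+E\left[8E^2-(6\mu+16)E+5\mu^2+3\mu\right],\\
\mu^3+\mu^2+E\left[16E^2-(8\mu+24)E+5\mu^2+2\mu\right].
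\end{gather*}
The brackets have discriminants $-124\mu^2+96\mu+256$ and $-256\mu^2+256\mu+576$. Both are negative for $\mu\ge4$, which completes the proof.

\end{document}
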